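\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\SL}{SL}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}
\title[Polynomial permutation instability]
{Polynomial permutation instability of nonperfect groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
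We determine, in each degree $s\ge3$ and with finitely many possible
exceptions, which finite groups are polynomially permutation stable.
There is an absolute constant $C$ such that a finite group of order at
least $Cs\log s$ is stable in degree $s$ if and only if it is perfect.
An infinite finitely generated sofic group is stable in degree $s$ if
and only if it is perfect and permutation stable.

For finite groups with a subgroup of index two, order at least $68$
implies instability in all degrees $s\ge3$, even in the very flexible
sense. In degree three, a finite group is unstable whenever its
abelianization is neither a $2$-group nor a $3$-group. This extends
Moravec's theorem on the cyclic group of order six.
\end{abstract}
\maketitle

\section{Introduction}
\label{s:intro}

\noindent
A map between groups is polynomial of degree at most $s$, in the sense
of Leibman \cite{Lei02}, if any $s+1$ successive difference operators
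make it trivial. Jamneshan and Thom \cite{JT24} showed that the unital
maps of this kind on a group $G$ correspond to the homomorphisms from a
universal group $\Pol_s(G)$. Following Moravec \cite{Mor26}, call $G$
\emph{$P_s$-stable} if every sequence of maps from $G$ to finite
symmetric groups that is asymptotically unital and asymptotically
polynomial of degree at most $s$ is close to a sequence of unital
polynomial maps of degree at most $s$. Distances are measured pointwise
in the normalized Hamming metric. By \cite[Theorem 1.1]{Mor26}, this is
equivalent to permutation stability ($P$-stability) of $\Pol_s(G)$.

It is shown in \cite{Mor26} that all finite groups are $P_2$-stable,
and that $\Z/2\Z$ and the finite perfect groups are $P_s$-stable for
all $s$. The main theorem of that paper says that $\Z/6\Z$ is not
$P_3$-stable. Its proof applies a theorem of Ioana \cite{Ioa20} to a
direct product whose two factors come from the primes $2$ and $3$, and
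the decomposition relies on the cubic relations. To our knowledge, no
other unstable finite group has been recorded, in degree three or above.

We show that instability is the rule.

\begin{theorem}
\label{thm:main}
There is an absolute constant $C$ with the following property. If
$s\ge3$ and a countable group $G$ has a nonperfect finite quotient of
order at least $Cs\log s$, then $G$ is not $P_s$-stable.
\end{theorem}

\begin{corollary}
\label{cor:class}
Let $s\ge3$.
\begin{enumerate}
\item A finite group of order at least $Cs\log s$ is $P_s$-stable if
and only if it is perfect.
\item An infinite finitely generated sofic group is $P_s$-stable if and
only if it is perfect and $P$-stable.
\end{enumerate}
\end{corollary}

For instance, $\Z$ and the nonabelian free groups of finite rank are
unstable in every degree $s\ge3$. Soficity matters in (2), since
$N\times\Z/2\Z$ is $P_s$-stable when $N$ is a countable simple nonsofic
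group \cite[Section 5]{Mor26}.

For primes smaller than the degree we prove a stronger form of
instability, with an explicit bound that does not depend on $s$.

\begin{theorem}
\label{thm:small}
Let $p$ be a prime and let $s>p$. Suppose that a countable group $G$
has a finite quotient $Q$ such that $p$ divides $|Q^{\rm ab}|$ and
$|Q|\ge34p$. Then $\Pol_s(G)$ is not very flexibly $P$-stable.
\end{theorem}

Thus $\Sym(m)$ is not $P_s$-stable for any $m\ge5$ and $s\ge3$. In
degree three, the hypothesis on the order can usually be omitted.

\begin{theorem}
\label{thm:cubic}
Let $G$ be a finite group such that $G^{\rm ab}$ is neither a $2$-group
nor a $3$-group. Then $G$ is not $P_3$-stable.
\end{theorem}

This includes $\Z/6\Z$, and also the smaller group $\Z/5\Z$. The
complete statement one would like is that $\Z/2\Z$ is the only
nonperfect finite group that is $P_s$-stable for some $s\ge3$. We do
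not prove this. In degree three, a group left undecided either has
order less than $68$ and a nontrivial $2$-group as abelianization, or
has order less than $3C\log3$ and a nontrivial $3$-group as
abelianization. One of them is $\Z/3\Z$, whose universal cubic group
was studied by Alekseev and Thom \cite{AT26}.

The proofs of Theorems \ref{thm:main} and \ref{thm:small} use the
polynomial identities as the parity checks of an error-correcting code.
We construct finite actions such that an almost equivariant map from
one of them to an exact solution of the identities can be corrected to
an equivariant map. The underlying geometry is that of the left-right
Cayley complexes and lifted products of
Dinur--Evra--Livne--Lubotzky--Mozes \cite{DELLM22} and
Panteleev--Kalachev \cite{PK22}. The local correction follows the
expander codes of Sipser and Spielman \cite{SS96}, and the passage from
local to global is in the spirit of \cite{KKL16}. To deduce
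instability, we either delete a point, as Becker and Lubotzky
\cite{BL20} did for groups with property $(T)$, or glue two such
actions along a permutation with long cycles. The second device adapts
ideas of Ioana \cite{Ioa20} and of Bowen and Burton \cite{BB20}.

Section \ref{s:prelim} translates polynomiality into Engel relations
and collects spectral estimates. Section \ref{s:correct} contains the
local-to-global argument. We apply it to primes $p\ge s$ in Section
\ref{s:large} and to primes $p<s$ in Section \ref{s:small}, where the
proof of Theorem \ref{thm:main} is completed. Section \ref{s:cubic}
deals with degree three.

\section{Preliminaries}
\label{s:prelim}

\subsection{Conventions}
Throughout, $s\ge3$ and $d=s-1$. We write
$(\partial_kf)(z)=f(kz)f(z)^{-1}$ and $[u,v]=uvu^{-1}v^{-1}$, and put
$[v,_0u]=u$ and $[v,_{j+1}u]=[v,[v,_ju]]$.

The finite sets $X,Y$ and the maps between them depend on an index
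$n\to\infty$, which we suppress. Assertions about them are made for
large $n$, and \emph{fixed} means independent of $n$. For maps
$\phi,\psi:X\to Y$ we write $\phi\approx\psi$ if they differ at
$o(|X|)$ points. A unital map $f:G\to\Sym(X)$ is an
\emph{almost-polynomial} if
$(\partial_{k_1}\cdots\partial_{k_{s+1}}f)(1)\approx1$ for all
$k_i\in G$.

A countable group is \emph{very flexibly $P$-stable} if for each
almost-homomorphism $f$ into $\Sym(X)$ there is a homomorphism $F$ into
$\Sym(Y)$, with $Y\supseteq X$ finite, such that $F(z)|_X\approx f(z)$
for all $z$. An almost-polynomial $f$ on $G$ asymptotically satisfies
the defining relations of $\Pol_s(G)$. So if $\Pol_s(G)$ is very
flexibly $P$-stable, there are a polynomial $F:G\to\Sym(Y)$ of degree
$\le s$ and an injection $\iota:X\to Y$ with
$F(z)\iota\approx\iota f(z)$ for all $z\in G$.

\subsection{Differences and Engel relations}
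A \emph{step} on $Y$ is a permutation $u$ of $\Z\times Y$ of the form
$(x,y)\mapsto(x+1,u(x)y)$, with $u(x)\in\Sym(Y)$. Two steps $u,v$ form
an \emph{Engel pair} if
$[v^\nu,_du^\mu]=[u^\nu,_dv^\mu]=1$ for all $\mu,\nu\in\Z$.

\begin{definition}[Realization]
A \emph{realization} of a family $(g_k)$ in $\Sym(X)$ consists of steps
$u_k$ on a set $Y$ and maps $\iota_x:X\to Y$, $x\in\Z$, such that
$u_k(x)\iota_x\approx\iota_{x+1}g_k$ for all fixed $k$ and $x$.
\end{definition}

The next computation extends \cite[Lemma 6.2]{Mor26}.

\begin{lemma}
\label{lem:diff}
Let $M,M':\Z\to\Sym(Y)$, and define steps by $u(x)=M(x+1)^{-1}M(x)$ and
$v(x)=M'(x+1)^{-1}M'(x)$. Then $x\mapsto M(x)M'(x)^{-1}$ has degree
$\le d$ if and only if
$[u^{\nu_d},[\ldots,[u^{\nu_1},v^\mu]\ldots]]=1$ for all integers
$\nu_1,\ldots,\nu_d,\mu$.
\end{lemma}

\begin{proof}
Regard a map $r:\Z\to\Sym(Y)$ as the permutation
$(x,y)\mapsto(x,r(x)y)$, and let $\sigma(x,y)=(x+1,y)$. Then
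$\partial_\nu r=[\sigma^{-\nu},r]$, $u=M^{-1}\sigma M$ and
$v=M'^{-1}\sigma M'$. Hence
$M^{-1}\partial_\mu(MM'^{-1})M=u^{-\mu}v^\mu$. Since
$[u^{-\nu},u^{-\mu}v^\mu]=u^{-\mu}[u^{-\nu},v^\mu]u^\mu$, the
permutation
$\partial_{\nu_d}\cdots\partial_{\nu_1}\partial_\mu(MM'^{-1})$ is
conjugate to $[u^{-\nu_d},[\ldots,[u^{-\nu_1},v^\mu]\ldots]]$.
\end{proof}

Let $z\mapsto\bar z$ be an epimorphism from $G$ to a finite group $Q$,
and let $\chi:Q\to\Z/m\Z$ be an epimorphism, also regarded as a map on
$G$. Choose $h\in G$ with $\chi(h)=-1$ and a set $K\subseteq G$ mapping
bijectively to $Q$. Call a family $(g_r)_{r\in Q}$ in $\Sym(X)$
\emph{admissible} if $g_r^m\approx1$ for all $r$, and every commutator
of weight $s$ in any two of its members is $\approx1$. Taking
$\chi(z)\in\{0,\ldots,m-1\}$, define
\begin{equation}
\label{eq:f}
f:G\to\Sym(Q\times X),\qquad
f(z)(r,\omega)=\bigl(\bar zr,\,g_{\bar zr}^{\chi(z)}\omega\bigr).
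\end{equation}

\begin{lemma}
\label{lem:reduce}
Let $(g_r)$ be admissible. Then $f$ is an almost-polynomial. Suppose
that $F:G\to\Sym(Y)$ is polynomial of degree $\le s$ and that
$\iota:Q\times X\to Y$ satisfies $F(z)\iota\approx\iota f(z)$ for all
$z$. Put
$$u_k(x)=F(kh^{x+1})^{-1}F(kh^x),\qquad
\iota_{r,x}(\omega)=\iota(\bar h^{-x}r,\omega).$$
Then any two of the steps $u_k$, $k\in K$, form an Engel pair. For each
$r\in Q$, these steps and the maps $\iota_{r,x}$ realize the family
$(g_{\bar kr})_{k\in K}$.
\end{lemma}

\begin{proof}
For the first assertion it suffices to treat elements $g_r$ of an
arbitrary group that satisfy the relations exactly, because any fixed
consequence of the relations then holds asymptotically. In the wreath
product with $Q$ we have $f(z)=\mathbf g^{\chi(z)}\bar z$, where
$\mathbf g=(g_r)$. Thus
$$(\partial_kf)(z)=\mathbf g^{\chi(k)}\cdot
\mathbf g^{\chi(z)}(\bar k\mathbf g\bar k^{-1})^{-\chi(z)}\cdot\bar k.$$
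The coordinates of the middle factor have the form
$g_r^{\chi(z)}g_{r'}^{-\chi(z)}$, so they have degree $\le d$ by Lemma
\ref{lem:diff}. The constant outer factors do not affect this bound.

Left translates of polynomials are polynomials with the same degree
bound. Hence
$x\mapsto F(kh^x)F(lh^x)^{-1}=(\partial_{kl^{-1}}F)(lh^x)$ has degree
$\le d$, and Lemma \ref{lem:diff} gives the Engel relations. Finally,
for all but $o(|X|)$ points $\omega$, the permutation
$f(kh^{x+1})^{-1}f(kh^x)$ sends $(\bar h^{-x}r,\omega)$ to
$(\bar h^{-x-1}r,g_{\bar kr}\omega)$.
\end{proof}

\subsection{The Engel word}
In the free group on $a,b$, put $w_0=a$ and
$w_{j+1}=w_j^{-1}b^{-1}w_jb$, so that $w_j^{-1}=[b^{-1},_ja^{-1}]$. Let
$E(a,b)$ be the reduced word representing $b^dw_db^{-d}$. Every Engel
pair satisfies $E(u^\mu,v^\nu)=1$. For a prime $p$, let
$$R=\langle a,b\mid a^p,b^p\rangle/\gamma_s$$
be the largest quotient of class $\le d$ of the indicated free product.
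It is a finite $p$-group.

\begin{lemma}
\label{lem:word}
The letters $a^{\pm1}$ and $b^{\pm1}$ alternate in $E(a,b)$, which
begins with $b$ and ends with $b^{-1}a$. Let $w$ be a proper terminal
subword of length at least two.
\begin{enumerate}
\item The exponent sum of $a$ in $w$ is $0$ or $1$, and that of $b$
belongs to $\{-d,\ldots,-1\}$.
\item The image of $w$ in $R$ does not belong to $\langle a\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $a_i=b^{-i}ab^i$ and $L=2^d$. Induction on $d$ gives
$$w_d=a_{i_L}^{-1}a_{i_{L-1}}\cdots a_{i_2}^{-1}a_{i_1},$$
where $i_1=d$, $i_L=d-1$, $|i_m-i_{m+1}|=1$, and $0\le i_m<d$ for
$m>1$. Indeed, the sequence for $d+1$ is
$(i_1+1,\ldots,i_L+1,i_L,\ldots,i_1)$. This proves everything except
(2).

Let $\zeta$ be a primitive $p$th root of unity, and let $a,b$ act on
$\Z[\zeta]$ by $z\mapsto\zeta z$ and $z\mapsto\zeta z+1$. For $j\ge1$,
the subgroup $\gamma_{j+1}$ acts by translations from the ideal
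$(1-\zeta)^j$, and $w_j$ translates by a generator of that ideal.
Therefore $w_j\in\gamma_{j+1}(R)\setminus\gamma_{j+2}(R)$ for
$1\le j<d$.

We have $w\in\langle a\rangle b^{i_m}gb^{-d}$ for some $m\ge2$, where
$g$ is the product of the rightmost $m'$ factors of $w_d$, and $m'$ is
the even one of $m-1$ and $m$. Suppose that $w\in\langle a\rangle$ in
$R$. Passing to $R^{\rm ab}$ shows that $i_m\equiv d\pmod p$ and then
that $g=1$. The congruence excludes $m'=L$. So $2\le m'<L$, and the
recursion expresses $g$ as a product of conjugates of $w_j^{\pm1}$, one
for each term $2^j$ in the binary expansion of $m'$. For the least such
$j$ we get $g\notin\gamma_{j+2}(R)$, a contradiction.
\end{proof}

Inverting $b$ and interchanging $a$ with $b$ are automorphisms of $R$,
so (2) has the corresponding variants.

\subsection{Spectral estimates}
\label{ss:spectral}
Let $q$ be a fixed power of $p$, and let $\tau$ generate
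$\F_{q^n}^\times$. In $H=\SL_3(\F_{q^n})$ consider the elementary
matrices
$$e_1(\sigma)=E_{12}(\sigma),\quad e_2(\sigma)=E_{23}(\sigma),\quad
e_3(\sigma)=E_{31}(\tau\sigma)\qquad(\sigma\in\F_q).$$
The three \emph{root subgroups} $e_i(\F_q)$ generate $H$, by repeated
use of $[E_{ij}(x),E_{jk}(y)]=E_{ik}(xy)$. Any two of them generate a
group of order $q^3$ and class two. The following estimates are known;
see \cite{DJ02,EJ10,Kas11,KO18}. We recall the short proofs.

\begin{lemma}
\label{lem:angles}
Let $U_1,U_2,U_3$ be abelian $p$-groups of permutations of a finite
set, any two of which generate a group of class $\le2$. Put
$U_I=\langle U_i:i\in I\rangle$, and let $\pi_I$ be the orthogonal
projection onto the $U_I$-invariant functions. Put $\theta=p^{-1/2}$,
or $\theta=q^{-1/2}$ if the $U_i$ are the root subgroups of $H$. If
$\theta<1/2$, then
\begin{enumerate}
\item $\|\pi_i\pi_j-\pi_{ij}\|\le\theta$ for $i\ne j$;
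\item $\sum_i(1-\pi_i)\ge(1-2\theta)(1-\pi_{123})$;
\item $\|\pi_{12}\pi_{13}-\pi_{123}\|\le\theta/(1-\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In an irreducible representation of $U_{ij}$, commutators act as
scalars. If they are all trivial, then $\pi_i\pi_j=\pi_{ij}$. Otherwise
$\pi_{ij}=0$, and $\pi_iv\pi_i=0$ for all $v\in U_j$ outside the proper
subgroup that commutes with $U_i$ in the representation. For root
subgroups this subgroup is trivial. Hence
$\|\pi_i\pi_j\pi_i\|\le\theta^2$.

(2) By (1), the nonzero eigenvalues of $\Delta_{ij}=2-\pi_i-\pi_j$ are
at least $1-\theta$. So $\Delta=\sum_i(1-\pi_i)$ satisfies
$\Delta^2=\sum_{i<j}\Delta_{ij}^2-\Delta\ge(1-2\theta)\Delta$.

(3) Let $\lambda<1$ be the largest of the three norms of this form, say
the one displayed. Choose unit vectors $y,z\in\ker\pi_{123}$, fixed by
$U_{12}$ and $U_{13}$ respectively, with $\langle y,z\rangle=\lambda$.
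Both $\alpha=\|\pi_{23}y\|$ and $\beta=\|\pi_{23}z\|$ are at most
$\lambda$. By (1) for $U_2$ and $U_3$,
$$\lambda\le\alpha\beta+\theta\sqrt{(1-\alpha^2)(1-\beta^2)}
\le\theta+(1-\theta)\lambda^2.$$
Since $\lambda<1$, this gives $\lambda\le\theta/(1-\theta)$.
\end{proof}

We also need a permutation of the kind used in \cite{Ioa20}. Let
$\gamma\in H$ have order $q^n-1$, acting on $H$ by left multiplication,
and put $N=\lfloor(q^n-1)/2\rfloor$. The number of cycles of $\gamma$
is even. Pair them off, choose base points $\omega,\omega'$ in each
pair, and let $t\in\Sym(H)$ interchange $\gamma^i\omega$ and
$\gamma^i\omega'$ for $0\le i<N$. Then
\begin{equation}
\label{eq:t}
t\gamma t\approx\gamma,\qquad t\gamma^Nt\not\approx\gamma^N.
\end{equation}
In fact, the last two permutations agree on at most one point of each
cycle.

\section{Correcting almost equivariant maps}
\label{s:correct}

\noindent
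This section reduces the correction of a realization to a problem on
subgraphs of bounded size. Let $H$ be as above, and suppose that we are
given the following.

\begin{enumerate}
\item[(D1)] A free right $H$-set $\cA$ with a fixed number of orbits,
and two $H$-invariant partitions of $\cA$ into \emph{blocks} of a fixed
size $B$, called blocks of types $1$ and $2$. The product of the two
block-averaging operators has norm at most $\varepsilon$ on functions
of mean zero, where $\varepsilon>0$ is fixed.
\item[(D2)] An $H$-set $W$ with an equivariant map to $\cA\times\cA$.
Its fibres have bounded size, and $|W|/|\cA|^2$ is a fixed positive
number. We put $X=W/H$.
\item[(D3)] Permutations $g_k$, $k\in I$, and $g_l$, $l\in J$, of $W$,
called \emph{left} and \emph{right generators}, with $I$ and $J$ fixed
finite sets. They commute with $H$ and have order dividing $p$, and
each has type $1$ or $2$. A left generator preserves the second
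$\cA$-coordinate and keeps the first within its block of the given
type. Right generators do the opposite. Each $\langle g_k,g_l\rangle$
has class $\le d$.
\item[(D4)] A realization of the induced permutations of $X$, in which
$u_k,u_l$ is an Engel pair for all $k\in I$ and $l\in J$.
\end{enumerate}

Put $T=2dp$. Let $\cX$ be the graph with vertex set
$\{0,\ldots,T\}^2\times W$ and with left and right edges
$$(i,j,w)\to(i+1,j,g_kw),\qquad(i,j,w)\to(i,j+1,g_lw),$$
labelled by $u_k(i+j)$ and $u_l(i+j)$, respectively. A $Y$-valued map
\emph{respects} a path if the product of the labels along the path
sends the value at its beginning to the value at its end. A
\emph{section} of a subgraph is a map that respects all its edges.

A \emph{$k$-segment of length $\mu\in\Z$} is the path of $k$-edges from
$(i,j,w)$ to $(i+\mu,j,g_k^\mu w)$. Take such a segment, an index
$l\in J$, and an integer $\nu$ with $0\le j-d\nu\le T$. Starting at
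$(i,j,w)$, read $E(a,b)$ from right to left, following $k$-segments of
length $\mu$ for $a$ and $l$-segments of length $\nu$ for $b$. By Lemma
\ref{lem:word}(1), this path stays in $\cX$. It is closed by (D3), and
the product of its labels is trivial by (D4). We call it the
\emph{$(l,\nu)$-cycle} of the initial segment. Cycles of right segments
are defined symmetrically. They are used as follows:
\begin{equation}
\label{eq:rule}
\parbox{0.8\textwidth}{A map that respects all the other segments of a
cycle also respects the initial one.}
\end{equation}
For each $j$, at least one of $\nu=\pm1$ is allowed, and so is some
representative of each nonzero residue modulo $p$.

The \emph{cell} $(\xi,\xi')$ is the set of vertices lying over
$(\xi,\xi')\in\cA\times\cA$. For blocks $\alpha,\beta$, the \emph{tile}
$\alpha\times\beta$ consists of the cells over $\alpha\times\beta$,
with the left edges of the type of $\alpha$ and the right edges of the
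type of $\beta$. Its \emph{row} $\xi$ consists of the cells over
$\{\xi\}\times\beta$ and the right edges of the tile between them.
\emph{Columns} are defined in the same way with left edges. Each row
and each column belongs to exactly two tiles. Sections of a row and a
column \emph{agree} if they coincide on the common cell.

\begin{definition}[Completable tile]
A \emph{$\delta$-datum} on a tile consists of sections on a nonempty
set of rows and a nonempty set of columns, such that each given row
agrees with at least $(1-\delta)B$ given columns, and conversely. The
tile is \emph{$\delta$-completable} if each $\delta$-datum extends to
exactly one section of the tile.
\end{definition}

\begin{proposition}
\label{prop:global}
Suppose that all tiles are $\delta$-completable, where
$16\varepsilon\le\delta<1$. Then there are maps
$\phi,\phi_L,\phi_R:X\to Y$ with $\phi\approx\iota_0$ and
$$u_k(0)\phi=\phi_Lg_k\quad(k\in I),\qquad
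u_l(0)\phi=\phi_Rg_l\quad(l\in J).$$
\end{proposition}

\begin{proof}
Let $\cS$ be an $H$-invariant set of $o(|\cA|^2)$ tiles. Call a tile
\emph{heavy} if more than $\delta B/2$ of its rows and columns are
shared with other tiles belonging to $\cS$, and \emph{light} otherwise.
We claim that at most half of the tiles in $\cS$ are heavy.

For a block $\beta$, let $m_\beta$ be the number of blocks $\alpha$
with $\alpha\times\beta\in\cS$. The orbit of $\beta$ has at least
$|H|/B$ elements, so $m_\beta=o(|\cA|)$ uniformly in $\beta$. Let $S_i$
be the union of those blocks $\alpha$ that have type $i$. By (D1),
$$|S_1\cap S_2|\le\frac{|S_1||S_2|}{|\cA|}
+\varepsilon\sqrt{|S_1||S_2|}\le\varepsilon Bm_\beta.$$
Summing over $\beta$, we find that at most $\varepsilon B|\cS|$ rows
are shared by two tiles of $\cS$. The same holds for columns. So $\cS$
contains at most $8\varepsilon|\cS|/\delta$ heavy tiles, which proves
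the claim.

The invariant map $\Phi_0(i,j,w)=\iota_{i+j}(wH)$ is a section on all
tiles outside an invariant set $\cS_0$ of size $o(|\cA|^2)$. Start with
$\cS=\cS_0$, and as long as there is a heavy tile outside $\cS$, add
its orbit to $\cS$. The added tiles remain heavy, and each orbit has at
most $|H|=o(|\cA|^2)$ elements. By the claim, $|\cS|$ never exceeds
$2|\cS_0|$. Equip the tiles outside the resulting set with $\Phi_0$.

All tiles outside $\cS$ are now light, and they carry an invariant
family of sections that coincide on shared rows and columns. We shrink
$\cS$ to the empty set while keeping these properties. By the claim, a
nonempty $\cS$ contains a light tile $\Theta$. Its neighbours outside
$\cS$ provide sections on some of its rows and columns. Consider a row
provided by a tile $\Theta'$. As $\Theta$ and $\Theta'$ are light,
there are at least $(1-\delta)B$ indices $\xi'$ for which the
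neighbours of both across the column $\xi'$ lie outside $\cS$. These
two neighbours share a row, so for such $\xi'$ the given row and column
of $\Theta$ agree. The same argument applies to columns, and we have a
$\delta$-datum on $\Theta$. Complete it, do the same on all translates
of $\Theta$, and remove these tiles from $\cS$. Distinct translates are
disjoint, and uniqueness of the completion preserves invariance.

In the end the sections combine to an invariant section of $\cX$, which
differs from $\Phi_0$ at $o(|\cA|^2)$ vertices. Its restrictions to
$(i,j)=(0,0)$, $(1,0)$ and $(0,1)$ are the required maps.
\end{proof}

\section{Instability at large primes}
\label{s:large}

\noindent
In this section $p\ge s$, that is, $p>d$. We apply Proposition
\ref{prop:global} to left and right multiplication by elements of the
root subgroups. The first lemma keeps the number of generators small.

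\begin{lemma}
\label{lem:sigma}
There is a multiset $\Sigma$ in $\F_q$, of size $1$ if $q=p$ and of
size $\lceil10d\log q\rceil$ otherwise, with the following property. If
$S\subseteq\F_q$ and $0<|S|<q/(2d)$, then there are $z\in S$,
$\sigma\in\Sigma$ and $\nu\in\F_p^\times$ with $z-m\nu\sigma\notin S$
for $1\le m\le d$.
\end{lemma}

\begin{proof}
Let $M$ be the average of the translations by $\nu\sigma$, for
$\sigma\in\Sigma$ and $\nu\in\F_p^\times$. We arrange that its
eigenvalues on nontrivial characters are at most $1/(2d)$. If $q=p$,
take $\Sigma=\{1\}$. Otherwise choose the elements of $\Sigma$
independently and uniformly. Each of these eigenvalues is then an
average of $|\Sigma|$ independent variables of absolute value at most
$1$, mean $0$, and variance $1/(p-1)\le1/d$. By Bernstein's inequality
it exceeds $1/(2d)$ with probability at most
$\exp(-3|\Sigma|/(28d))<1/q$. So a suitable $\Sigma$ exists.

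Suppose that the conclusion fails for $S$. Each of $1,\ldots,d$ is
invertible modulo $p$, so $M1_S\ge1/d$ on $S$. Taking the inner product
with $1_S$ gives $1/d\le|S|/q+1/(2d)$, a contradiction.
\end{proof}

Put $\delta=1/(16d^2)$, and let $q$ be the least power of $p$ with
$\sqrt q\ge257d^2$. Either $q=p$ or $q<(257d^2)^4$. Hence
$|\Sigma|=O(s\log s)$, with an absolute implied constant.

Let $U_i$ be the root subgroups. Take $\cA=H$, with blocks $U_{12}\xi$
of type $1$ and $U_{13}\xi$ of type $2$. Lemma \ref{lem:angles}(3)
gives (D1) with $B=q^3$ and $\varepsilon=\delta/16$. Put $W=H\times H$.
The left and right generators are $(\xi,\xi')\mapsto(g\xi,\xi')$ and
$(\xi,\xi')\mapsto(\xi,g\xi')$, where
$g\in e_1(\Sigma)\cup e_2(\Sigma)$ for type $1$ and
$g\in e_1(\Sigma)\cup e_3(\Sigma)$ for type $2$. We also allow copies
of the identity as generators of type $1$. Under the identification of
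$X$ with $H$ by $\xi\xi'^{-1}$, the generators become left and right
multiplications.

\begin{lemma}
\label{lem:tilelarge}
For every realization as in {\rm(D4)}, all tiles are
$\delta$-completable.
\end{lemma}

\begin{proof}
Let $S$ be a subset of a block with $0<|S|\le2\delta B$. We first show
that there are $\xi\in S$, a generator $g$ of the type of the block,
and $\nu\in\F_p^\times$ with
\begin{equation}
\label{eq:exit}
g^{-m\nu}\xi\notin S\qquad(1\le m\le d).
\end{equation}
Suppose otherwise, for a block of type $1$, say. By Lemma
\ref{lem:sigma}, both $\pi_11_S$ and $\pi_21_S$ are at least $1/(2d)$
on $S$. Lemma \ref{lem:angles}(1) then gives
$1/(4d^2)\le2\delta+q^{-1/2}$, which is false.

Consider a $\delta$-datum. Call a row \emph{known} if it has been
equipped with a section that agrees with at least $(1-\delta)B$ given
columns. We claim that every left segment with both ends in known rows
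is respected. Fix the two rows, the generator and the length, and let
$S$ be the set of columns containing such a segment that is not
respected. Then $|S|\le2\delta B$. If $S$ is nonempty,
\eqref{eq:exit} supplies a column in $S$, a right generator $g_l$ and a
residue $\nu$. Consider the $(l,\nu)$-cycle of an offending segment in
that column. By Lemma \ref{lem:word}(1), its right segments lie in the
two known rows, and its other left segments lie in columns outside $S$.
This contradicts \eqref{eq:rule}.

At most $\delta B$ rows are unknown. If there are any, \eqref{eq:exit}
gives an unknown row $\xi$, a left generator $g_k$ and a residue $\nu$
such that the rows $g_k^{-m\nu}\xi$, $1\le m\le d$, are known. For each
$i$ choose a representative $\nu_i$ of $\nu$ with $0\le i-d\nu_i\le T$.
Define the value at a vertex $(i,j,w)$ of the row $\xi$ so that the
$k$-segment of length $-\nu_i$ starting there is respected. Each right
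edge of this row is then respected, by \eqref{eq:rule} applied to its
$(k,\nu_i)$-cycle. The new section agrees with every given column with
which the row $g_k^{-\nu}\xi$ agrees, so $\xi$ has become known.

Eventually all rows are known, and by the claim they form a section of
the tile. All our choices of values were forced. Finally, the rows that
disagree with a given column form a set of size at most $\delta B$
which is invariant under the left generators of the tile. It is empty
by \eqref{eq:exit}.
\end{proof}

We can now use the point deletion of \cite{BL20}.

\begin{proposition}
\label{prop:large}
Let $Q$ be a finite quotient of $G$ such that $p$ divides
$|Q^{\rm ab}|$ and $|Q|>8|\Sigma|$. Then $G$ is not $P_s$-stable.
\end{proposition}

\begin{proof}
Let $(g_r)_{r\in Q}$ consist of the $8|\Sigma|$ left and right
generators on $X=H$, together with copies of the identity. Any two of
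them generate a group of class $\le2$, so the family is admissible for
$m=p$. Let $f$ be given by \eqref{eq:f}. Delete one point of
$Q\times H$ to obtain a set $Y$, and turn each $f(z)$ into a
permutation of $Y$ by changing at most one value. The result is an
almost-polynomial. If $G$ is $P_s$-stable, we obtain $F$ and $\iota$ as
in Lemma \ref{lem:reduce}, with $\iota$ equal to the identity on $Y$.

For each $r\in Q$, apply Lemma \ref{lem:tilelarge} and Proposition
\ref{prop:global} to the realization of $(g_{\bar kr})_{k\in K}$. We
use one copy of the identity as both a left and a right generator,
which forces $\phi_L=\phi_R$. This gives $\phi_r\approx\iota_{r,0}$
with
$$u_l(0)^{-1}u_k(0)\,\phi_r=\phi_r\,g_{\bar lr}^{-1}g_{\bar kr}
\qquad(k,l\in K).$$
The permutations $g_{\bar lr}^{-1}g_{\bar kr}$ generate a transitive
group. So the nonempty fibres of $\phi_r$ have equal size, and
$\phi_r(H)$ is an orbit of the group generated by all
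$u_l(0)^{-1}u_k(0)$. This group does not depend on $r$. Since
$\phi_r\approx\iota_{r,0}$, each $\phi_r$ is injective and the $|Q|$
orbits are distinct. Hence $|Y|\ge|Q||H|$, a contradiction.
\end{proof}

\section{Instability at small primes}
\label{s:small}

\noindent
Now let $p\le d$. Condition \eqref{eq:exit} is then impossible, since
$g^p=1$. We therefore replace commuting left and right generators by
generators modelled on the group $R$, to which Lemma \ref{lem:word}(2)
applies.

\subsection{The generators}
Put $Z=R^{8\times8}$. For $1\le k,l\le8$, let $a_k\in\Sym(Z)$ multiply
the coordinates $(k,\cdot)$ on the left by $a$, and let $b_l$ multiply
the coordinates $(\cdot,l)$ on the left by $b$. Define
$$\lambda(z)=(\langle b\rangle z_{kl})_{k,l},\qquad
\rho(z)=(\langle a\rangle z_{kl})_{k,l}.$$
The ranges of $\lambda$ and $\rho$ have the same size, and we identify
each with a set $V$. Every $b_l$ preserves $\lambda$, whereas
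$\lambda(a_kz)\ne\lambda(z)$ for all $z$. The symmetric statements hold
for $\rho$.

Write $[D]=\{1,\ldots,D\}$. A \emph{check} is a subset of $V\times[D]$
that projects bijectively to $V$. The next lemma is the usual expansion
of random codes, as in \cite{SS96}.

\begin{lemma}
\label{lem:code}
There is $\delta_0\in(0,1)$, depending only on $|V|$, such that for
every $D$ there are four partitions of $V\times[D]$ into checks with
the following property. Every set $S$ with $|S|\le\delta_0|V|D$ meets
at least $11|S|/4$ of the $4D$ checks.
\end{lemma}

\begin{proof}
Choose each partition by matching every $\{v\}\times[D]$ to the $D$
checks independently and uniformly. For a set of size $m\le D/2$,
reveal its $4m$ incidences one at a time. Each hits a check already met
with conditional probability at most $2m/D$. So the probability that
some set of size $m$ fails is at most
$$\binom{|V|D}{m}2^{4m}(2m/D)^{5m/4}
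\le\bigl(110|V|(m/D)^{1/4}\bigr)^m.$$
For small $\delta_0$ and $1\le m\le\delta_0|V|D$ this is at most
$3^{-m}$.
\end{proof}

Call a check \emph{private} for $S$ if it meets $S$ in exactly one
element. If every element of $S$ lies in at most one private check,
then $S$ meets at most $5|S|/2$ checks. Consequently,
\begin{equation}
\label{eq:private}
\parbox{0.8\textwidth}{if $0<|S|\le\delta_0|V|D$, then some element of
$S$ lies in two private checks.}
\end{equation}

Put $\delta=\delta_0/|V|$, so that $3\delta\le\delta_0$. Let $q$ be a
large power of $p$, and take $H$, $\gamma$, $t$ and the root subgroups
$U_i$ from Subsection \ref{ss:spectral}. Put $D=q^6+2$, $\sigma_1=1$
and $\sigma_2=\gamma$, and let $\sigma_3,\ldots,\sigma_D$ list the
products $xy$ with $(x,y)\in U_{12}\times U_{13}$. Take
$\cA=V\times[D]\times H$. For $\omega\in H$, the blocks of types $1$
and $2$ are the images of $V\times[D]$ under
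$$(v,m)\mapsto(v,m,\omega)\qquad\text{and}\qquad
(v,m)\mapsto(v,m,\sigma_m\omega).$$
The norm in (D1) is that of $D^{-1}\sum_m\sigma_m$ on functions of mean
zero on $H$. By Lemma \ref{lem:angles}(3) it is at most
$1/(\sqrt q-1)+2/D$. We fix $q$ so that this is at most $\delta/16$.

Transport the four partitions of Lemma \ref{lem:code} to every block.
This gives $H$-invariant partitions $\cP_1,\ldots,\cP_4$ of $\cA$ of
type $1$, and $\cP_5,\ldots,\cP_8$ of type $2$. We need two more. Fix
$v_0\in V$, and modify the partition of $V\times[D]$ into the sets
$V\times\{m\}$ by interchanging $(v_0,1)$ and $(v_0,2)$. Transporting
the result to the blocks of type $i$ gives a partition $\cQ_i$. Private
checks will always refer to the partitions $\cP_k$.

Let $W$ consist of the triples $(z,\xi,\xi')\in Z\times\cA\times\cA$ in
which $\xi$ lies over $\lambda(z)$ and $\xi'$ lies over $\rho(z)$. For
any one of the above partitions $\cP$, put
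$$a_k^{\cP}(z,\xi,\xi')=(a_kz,\xi^*,\xi'),$$
where $\xi^*$ is the element over $\lambda(a_kz)$ in the $\cP$-class of
$\xi$. Define $b_l^{\cP}$ in the same way, using $\rho$ and $\xi'$. The
left generators are
$$a_1^{\cP_1},\ldots,a_8^{\cP_8},\qquad
x_1=a_1^{\cQ_1},\qquad x_2=a_1^{\cQ_2},$$
and the right generators are $b_1^{\cP_1},\ldots,b_8^{\cP_8}$. Each has
the type of its partition. The triples with $\xi$ in a given
$\cP$-class and $\xi'$ in a given $\cP_l$-class form a copy of $Z$, on
which $a_k^{\cP}$ and $b_l^{\cP_l}$ act as $a_k$ and $b_l$. Thus
(D1)--(D3) hold, with $B=|V|D$.

\begin{lemma}
\label{lem:cycles}
Let $e$ be a left edge of a tile, and let $l\ne l'$ index right
generators of that tile.
\begin{enumerate}
\item Apart from the ends of $e$, every vertex of an $(l,\pm1)$-cycle
of $e$ lies in a column that is different from the column of $e$, but
in the same $\cP_l$-class. The symmetric statement holds for right
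edges.
\item A row met by both an $(l,\pm1)$-cycle and an $(l',\pm1)$-cycle of
$e$ contains an end of $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e$ belong to $a_k^{\cP}$ and start over $z\in Z$. Part (1) is
Lemma \ref{lem:word}(2) in the coordinate $(k,l)$.

For (2), all the rows in question lie in one $\cP$-class, so they are
determined by the value of $\lambda$. By Lemma \ref{lem:word}(1), a
value of $\lambda$ on the first cycle coincides with
$\lambda(a_k^\epsilon z)$ outside the coordinate $(k,l)$, for some
$\epsilon\in\{0,1\}$. A value on the second coincides with some
$\lambda(a_k^{\epsilon'}z)$ outside $(k,l')$. For a common value, a
third coordinate $(k,l'')$ shows that $\epsilon=\epsilon'$. The value
is therefore $\lambda(a_k^\epsilon z)$.
\end{proof}

\begin{lemma}
\label{lem:tilesmall}
For every realization as in {\rm(D4)}, all tiles are
$\delta$-completable.
\end{lemma}

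\begin{proof}
Consider a $\delta$-datum. As before, a row is \emph{known} if it
carries a section that agrees with at least $(1-\delta)B$ given
columns.

\emph{Step 1.} Take a left generator of the tile and a class $\kappa$
of its partition containing at most one unknown row. We claim that all
edges of this generator between known rows of $\kappa$ are respected.
The set $S$ of columns containing an exception has size at most
$|V|\delta B=\delta_0B$. If it is nonempty, \eqref{eq:private} gives a
column in $S$ whose classes in two partitions $\cP_l,\cP_{l'}$ are
private. Let $e$ be an exceptional edge in that column. By Lemma
\ref{lem:cycles}(2), one of the two corresponding cycles of $e$ stays
in known rows of $\kappa$. By Lemma \ref{lem:cycles}(1), its other left
edges lie in columns outside $S$. This contradicts \eqref{eq:rule}.

\emph{Step 2.} Let $S_0$ be the set of rows that are not given, so
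$|S_0|\le\delta B$. Call a set $S$ of given rows \emph{trapped} if none
of its elements lies in a private check for $S\cup S_0$. A union of
trapped sets is trapped. If $S$ is trapped and
$|S\cup S_0|\le\delta_0B$, then counting checks gives
$$\tfrac{11}4(|S|+|S_0|)\le4|S_0|+2|S|,$$
so $|S|\le2\delta B$.

The given rows that disagree with a particular given column form a
trapped set. Indeed, by Step 1, a disagreement at a vertex propagates
along an edge to another row of each check that contains its row and
avoids $S_0$. Each of these sets, together with $S_0$, has size at most
$\delta B$. Adding them one at a time, we see that their union has size
at most $2\delta B$. Discard the sections on the rows in this union.
Now at most $3\delta B$ rows are unknown, and every known row agrees
with every given column.

\emph{Step 3.} If there are unknown rows, \eqref{eq:private} gives one,
say $\xi$, that is the only unknown row of its $\cP_k$-class for some
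$k$. For each $i$ choose $\nu_i=\pm1$ with $0\le i-d\nu_i\le T$. Define
the value at a vertex $(i,j,w)$ of the row $\xi$ so that the
$k$-segment of length $-\nu_i$ starting there is respected. Consider a
right edge of this row and its $(k,\nu_i)$-cycle. The two adjacent
edges of the cycle are respected by definition. By Lemma
\ref{lem:cycles}(1), the remaining ones have their ends in known rows
of the class, so they are respected by Step 1 or because they lie in a
known row. By \eqref{eq:rule}, we have defined a section of the row
$\xi$. It agrees with every given column, because the rows used to
define it do.

Repeating Step 3 makes all rows known, and all values are forced. By
Step 1, which also applies to $x_1$ and $x_2$, we obtain a section of
the tile. It extends the given columns. The columns in which it differs
from a discarded row section form a set of size at most $\delta B$.
This set has no private checks, since a disagreement propagates along
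right edges. It is empty by \eqref{eq:private}.
\end{proof}

\subsection{An almost-polynomial that cannot be corrected}
Our family is not yet admissible, because two generators on the same
side need not satisfy any Engel relation. We overcome this by cutting
each generator into $p$ pieces. Two pieces that interact will then
generate a quotient of $\Z/p\Z\wr\Z/p\Z$, which has class $p\le d$.

\begin{proof}[Proof of Theorem \ref{thm:small}]
Identify $X=W/H$ with $Z\times[D]^2\times H$, the last coordinate being
$\omega\omega'^{-1}$ for the $H$-coordinates $\omega,\omega'$ of
$\xi,\xi'$. Let $t$ act on this coordinate. The permutations $x_1$ and
$x_2$ multiply it on the left by $1$ or $\gamma^{\pm1}$, depending only
on the other coordinates. Put $x=x_1^{-1}x_2$. On each copy of $H$ where
$\xi$ has the form $(v_0,1,\omega)$, the permutation $x$ acts as
$\gamma$. Hence \eqref{eq:t} gives
\begin{equation}
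\label{eq:x}
tx_1t\approx x_1,\qquad tx_2t\approx x_2,\qquad tx^Nt\not\approx x^N.
\end{equation}

Let $g_1,\ldots,g_{34}$ list $x_1$, $x_2$, the other sixteen
generators, and the conjugates of those sixteen by $t$. We regard them
as two copies of the family of generators, with $x_1$ and $x_2$
belonging to both. Write $m\sim m'$ if $g_m$ and $g_{m'}$ are a left
and a right generator of the same copy, in either order. For
$c\in\F_p^{34}$ put
$$\eta_m(c)=\sum_{m'>m,\ m'\not\sim m}c_{m'}.$$
Let $\mathbf e_m$ be the standard basis vectors. For $\eta\in\F_p$
define a permutation of $\F_p^{34}\times X$ by
$$g_{m,\eta}(c,\omega)=
\begin{cases}
(c+\mathbf e_m,\,g_m\omega)&\text{if }\eta_m(c)=\eta,\\
(c,\omega)&\text{otherwise.}
\end{cases}$$
These $34p$ permutations have order dividing $p$. Consider two of them,
$g_{m,\eta}$ and $g_{m',\eta'}$.
\begin{itemize}
\item If $m=m'$, they are equal or have disjoint supports.
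\item If $m\sim m'$, both preserve $\eta_m$ and $\eta_{m'}$. Their
commutators of weight $s$ are $\approx1$ by (D3) and \eqref{eq:x}.
\item If $m<m'$ and $m\not\sim m'$, both preserve $\eta_{m'}$. Where
$\eta_{m'}=\eta'$, the $p$ conjugates of $g_{m,\eta}$ by powers of
$g_{m',\eta'}$ have disjoint supports. Elsewhere $g_{m',\eta'}$ is
trivial. So they generate a quotient of $\Z/p\Z\wr\Z/p\Z$.
\end{itemize}
After adding copies of the identity, we have an admissible family
indexed by $Q$.

Suppose that $\Pol_s(G)$ is very flexibly $P$-stable. Lemma
\ref{lem:reduce} gives a realization of this family by steps
$u_{m,\eta}$ on a set $Y$, any two forming an Engel pair, and by
injections $\iota_j$. On the set $Y'$ of maps $y:\F_p^{34}\to Y$ define
$$(u_m(j)y)(c+\mathbf e_m)=u_{m,\eta_m(c)}(j)\,y(c),\qquad
\iota'_j(\omega)(c)=\iota_j(c,\omega).$$
This is a realization of $g_1,\ldots,g_{34}$ with injective maps
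$\iota'_j$. If $m\sim m'$, a word in $u_m,u_{m'}$ with both exponent
sums zero acts on the coordinate $c$ as the same word in
$u_{m,\eta_m(c)}$ and $u_{m',\eta_{m'}(c)}$. Hence $u_m,u_{m'}$ is an
Engel pair.

Apply Lemma \ref{lem:tilesmall} and Proposition \ref{prop:global} to
each of the two copies. For the second copy we use the maps
$\iota'_jt$, which is allowed by \eqref{eq:x}, and compose the
resulting map with $t$. With $v=u_1(0)^{-1}u_2(0)$, we obtain
$\phi,\phi'\approx\iota'_0$ such that
$$v\phi=\phi x,\qquad v\phi'=\phi'txt.$$
These identities are exact, so they can be iterated $N$ times. Thus
$$\iota'_0x^N\approx\phi x^N=v^N\phi\approx v^N\phi'
=\phi'tx^Nt\approx\iota'_0tx^Nt.$$
As $\iota'_0$ is injective, this contradicts \eqref{eq:x}.
\end{proof}

The two ranges of primes are complementary, and the main theorem
follows.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Q$ be the given quotient and let $p$ be a prime dividing
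$|Q^{\rm ab}|$. If $p\ge s$, apply Proposition \ref{prop:large},
recalling that $|\Sigma|=O(s\log s)$. If $p<s$, then $|Q|\ge34p$ once
$C\ge34$. In that case Theorem \ref{thm:small} shows that $\Pol_s(G)$
is not $P$-stable, so $G$ is not $P_s$-stable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:class}]
If $G$ is perfect, then $\Pol_s(G)\cong G$ by
\cite[Corollary 1.5]{JT24}. Finite groups are $P$-stable \cite{GR09},
so (1) follows from Theorem \ref{thm:main}.

For (2), we show that a finitely generated, sofic, $P_s$-stable group
$G$ is residually finite. A map on $G$ is determined by its value at
$1$ and its differences along a finite symmetric generating set. By
induction on the degree, there are only finitely many polynomials of
degree $\le s$ from $G$ to a given finite group. Let $z\ne1$.
Correcting a sofic approximation gives a unital polynomial $F$ into a
finite group with $F(z)\ne1$. The stabilizer of $F$ under left
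translation has finite index and does not contain $z$, as required. If
$G$ were also infinite and nonperfect, it would have arbitrarily large
nonperfect finite quotients, contrary to Theorem \ref{thm:main}.
\end{proof}

\section{Cubic instability of finite groups}
\label{s:cubic}

\noindent
In this section $s=3$ and $G=Q=K$ is finite. If $h$ has order $e$, the
steps of Lemma \ref{lem:reduce} descend to permutations of
$\widehat Y=\Z/e\Z\times Y$. They have order $e$, and any two of them
generate a group of class $\le2$. For primes $p\ge5$ this allows us to
replace Proposition \ref{prop:global} by a spectral argument that needs
only three generators.

\begin{proposition}
\label{prop:five}
If a prime $p\ge5$ divides $|G^{\rm ab}|$, then $G$ is not
$P_3$-stable.
\end{proposition}

\begin{proof}
Take $m=q=p$ and choose $h$ so that $e$ is a power of $p$. Let each
$g_r$ be left multiplication on $H$ by one of $e_1(1),e_2(1),e_3(1)$,
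with all three occurring. Suppose that $G$ is $P_3$-stable, and delete
a point as in Proposition \ref{prop:large}. We obtain $F$ and $\iota$
with $|Y|=|G||H|-1$.

Fix $r\in G$. For $k\in G$, let $\hat g_k$ act on
$\widehat X=\Z/e\Z\times H$ by $(x,\omega)\mapsto(x+1,g_{kr}\omega)$.
The map $\hat\iota_r(x,\omega)=(x,\iota_{r,x}(\omega))$ satisfies
$u_k\hat\iota_r\approx\hat\iota_r\hat g_k$. Call $(k_1,k_2,k_3)$ a
\emph{frame} if $g_{k_ir}=e_i(1)$ for each $i$. The groups
$U_i=\langle\hat g_{k_i}\rangle$ do not depend on the frame. Together
they act transitively on $\widehat X$, because $H$ is perfect.

For each frame there is a map $\phi\approx\hat\iota_r$ with
$u_{k_i}\phi=\phi\hat g_{k_i}$ for $i=1,2,3$. We follow \cite{BL20}.
The indicator of the graph of $\hat\iota_r$ is almost invariant under
the three permutations $\hat g_{k_i}\times u_{k_i}$. By Lemma
\ref{lem:angles}(2), its squared distance from an invariant function is
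$o(|\widehat X|)$. The set where that function exceeds $1/2$ is
invariant and differs from the graph in $o(|\widehat X|)$ points. By
transitivity its fibres over $\widehat X$ have equal size, so it is the
graph of a map.

We show that $\phi$ does not depend on the frame. By symmetry, it
suffices to compare the maps $\phi,\phi'$ of two frames $(k,k_2,k_3)$
and $(k',k_2,k_3)$. The set $S$ where they differ is $U_{23}$-invariant
and has size $o(|\widehat X|)$. We have
$u_k^{-i}u_{k'}^i=w^iz^{\binom i2}$ for commuting $p$-elements $w,z$.
If this permutation fixes a point for two values $i,j$ such that $0,i,j$
are distinct modulo $p$, then $w$ and $z$ both fix that point, since
$ij(j-i)/2$ is prime to $p$. Therefore $S$ has density $0$ or at least
$1-2/p$ in each $U_1$-orbit.

Put $L=U_1S$. In a $U_{12}$-orbit that meets $L$, let $\alpha$ and
$\beta$ be the densities of $S$ and $L$, so that
$\alpha\ge(1-2/p)\beta$. Lemma \ref{lem:angles}(1), applied to the
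indicators of $L$ and $S$, gives
$p\alpha(1-\beta)\le\beta(1-\alpha)$. Combining the two inequalities,
$$\beta\ge\frac{p(p-3)}{(p-1)(p-2)}\ge\frac56.$$
The same holds for $U_{13}$-orbits. So $U_{12}L$ and $U_{13}L$ have
size at most $6|L|/5=o(|\widehat X|)$, and Lemma \ref{lem:angles}(3)
yields
$$|L|\le|U_{12}L\cap U_{13}L|
\le\Bigl(\frac1{\sqrt5-1}+o(1)\Bigr)\frac65|L|.$$
Since $6/5<\sqrt5-1$, the set $L$ is empty.

Every $k$ belongs to a frame, so we have one map
$\phi_r\approx\hat\iota_r$ that is equivariant for all $k\in G$. As in
Proposition \ref{prop:large}, the maps $\phi_r$ are injective and their
images are distinct orbits in $\widehat Y$. Thus
$|\widehat Y|\ge e|G||H|$, a contradiction.
\end{proof}

The remaining case combines Lemma \ref{lem:reduce} with the arguments
of Moravec and Ioana. Let $K(j,e)$ be the group on $j$ generators of
order dividing $e$, subject to the relations that any two generate a
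group of class $\le2$. By \cite[Propositions 6.4, 6.6 and 6.7]{Mor26},
we have $K(j,6)\cong K(j,2)\times K(j,3)$, the factors being generated
by the $2$-parts and the $3$-parts of the generators. Moreover,
$K(6,2)$ has a finite-index subgroup with a nonabelian free quotient,
and $K(6,3)$ has one with quotient $\Z$. The same is true of $K(j,2)$
and $K(j,3)$ for $j\ge6$, as they map onto these groups.

\begin{proposition}
\label{prop:six}
If $6$ divides $|G^{\rm ab}|$, then $\Pol_3(G)$ is not very flexibly
$P$-stable.
\end{proposition}

\begin{proof}
Take $m=6$ and choose $h$ so that $e$ has no prime factors other than
$2$ and $3$. The $2$-parts and the $3$-parts of the generators of
$K(|G|,e)$ generate two commuting subgroups, which map onto the two
factors of $K(|G|,6)$. Choose finite-index subgroups $\Gamma$ and
$\Lambda$ of them, consisting of elements of exponent sum zero modulo
$e$. We may arrange that their images $\bar\Gamma$ and $\bar\Lambda$ in
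$K(|G|,6)$ map onto the free group $F_6$ and onto $\Z$, respectively.

Take $H$ with $q=5$. Let $\Z$ act on $H$ by $\gamma$. Let $F_6$ act by
right multiplication by the three elements $e_i(1)$ and by the
conjugates of these permutations by $t$. By \eqref{eq:t} this is an
almost-action of $F_6\times\Z$. Pull it back to
$\bar\Gamma\times\bar\Lambda$ and induce it to $K(|G|,6)$. The
generators then give an admissible family on a fixed number of copies
of $H$.

If $\Pol_3(G)$ is very flexibly $P$-stable, Lemma \ref{lem:reduce}
gives an action of $K(|G|,e)$ on $\widehat Y$. It restricts to
commuting actions of $\Gamma$ and $\Lambda$ on $\{0\}\times Y$, and we
get an almost equivariant injection $\iota:H\to Y$. Let $v\in\Lambda$
map to $1\in\Z$, and put
$$S_i=\{\omega\in H:v^i\iota(\omega)=\iota(\gamma^i\omega)\}.$$
Since $v$ commutes with $\Gamma$, the set $S_i$ is invariant under the
three right multiplications up to $o(|H|)$ points, uniformly in $i$. By
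Lemma \ref{lem:angles}(2), its density is $o(1)$ or $1-o(1)$, again
uniformly. As $S_0=H$ and $|S_i\triangle S_{i+1}|=o(|H|)$ uniformly,
the second alternative always holds. In particular,
$v^N\iota\approx\iota\gamma^N$. The other three generators of $F_6$
give $v^N\iota\approx\iota t\gamma^Nt$ in the same way. This
contradicts \eqref{eq:t}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cubic}]
The order of $G^{\rm ab}$ is divisible by a prime $p\ge5$ or by $6$.
Apply Proposition \ref{prop:five} or Proposition \ref{prop:six}.
\end{proof}

\end{document}
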